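\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ft}{\widetilde F}

\begin{document}

\title{Roots of face polynomials under barycentric subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Welker proved that the roots of the $f$-polynomial of a
$(d-1)$-dimensional simplicial complex converge under repeated barycentric
subdivision. Delucchi, Pixton and Sabalka described the limits through an
eigenvector of a triangular matrix. We make these results uniform in the complex
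and in its dimension. We first show that two subdivisions make all roots real for
every pure complex, and that one does not suffice. We then prove that after
$n\ge2$ subdivisions the reciprocal roots lie at total distance at most
$(\frac12+o(1))d^{1-n}$ from their limits, where the constant $\frac12$ is
optimal. Both statements extend to arbitrary complexes after an explicit number of
further subdivisions. We also give closed formulas which determine every limit
root up to a relative error $O(d^{-1/2})$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $X$ be a finite simplicial complex of dimension $d-1\ge1$, with $f_i$ faces of
dimension $i$, so that $f_{-1}=1$. Its \emph{$f$-polynomial} and the reversal of
that polynomial are
\[
f^X(t):=\sum_{j=0}^d f_{j-1}t^{d-j},\qquad q^X(t):=\sum_{j=0}^d f_{j-1}t^{j}.
\]
Their roots are reciprocal to each other. We write $X'$ for the barycentric
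subdivision of $X$ and $X^{(n)}$ for the $n$th iterate. If a polynomial $g$ of
degree $d$ has only real roots, we denote them by $-\rho_k(g)$, where
$\rho_1(g)\le\dots\le\rho_d(g)$, and we let $\rho(g)$ be the vector of the
$\rho_k(g)$.

Our starting point is a theorem of Brenti and Welker, in the form given to it by
Delucchi, Pixton and Sabalka.

\begin{theorem}[\cite{BW,DPS}]\label{thm:old}
There is a monic polynomial $q_d$ of degree $d$, with roots in $[-1,0]$ placed
symmetrically about $-\frac12$, such that for every $(d-1)$-dimensional complex $X$
the roots of $q^{X^{(n)}}$ are real for large $n$ and converge to those of $q_d$.
The coefficients of $q_d$ form the leading eigenvector of the matrix by which
subdivision acts on $f$-vectors.
\end{theorem}

This leaves open how large $n$ must be, how the error depends on $X$ and $d$, and
where the limit roots lie. On the first point, Brenti and Welker showed, using work
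of Br\"and\'en \cite{Br}, that $n=1$ suffices when the $h$-vector of $X$ is
nonnegative. Athanasiadis \cite{Ath} extended this to other subdivisions under the
same hypothesis, and further positivity properties of the transformation are proved
in \cite{LM}. Our first theorem needs no hypothesis on the $h$-vector or on the
topology of $X$. Recall that $X$ is \emph{pure} if all its maximal faces have the
same dimension.

\begin{theoremIntro}\label{thm:real}
If $X$ is pure, then $f^{X^{(n)}}(t)$ has only real roots for every $n\ge2$.
\end{theoremIntro}

The statement fails for $n=1$, both for $d=3$ and for all large $d$
(Remark~\ref{rem:one}). Next put $\rho_{d,k}:=\rho_k(q_d)$ and
\[
\delta_n(X):=\sum_{k=1}^d\big|\rho_k\big(q^{X^{(n)}}\big)-\rho_{d,k}\big|.
\]
The second theorem gives the optimal rate of convergence.

\begin{theoremIntro}\label{thm:rate}
There are constants $C_d$, with $C_d\to\frac12$ as $d\to\infty$, such that
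\[
\delta_n(X)\le C_d\,d^{1-n}
\]
for every pure complex $X$ of dimension $d-1$ and every $n\ge2$. If $X$ is a
simplex, then $\delta_n(X)=\frac12d^{1-n}$.
\end{theoremIntro}

Without purity no bound on $n$ can be independent of $X$. In
Theorem~\ref{thm:general} we extend both results to all complexes, at the cost of a
number of extra subdivisions which is logarithmic in the size of the non-pure part.

We turn to the limits themselves. They were computed for $d\le10$ in \cite{DPS}.
Salepci and Welschinger \cite{SW} expressed the coefficients of $q_d$ as sums over
chains of integers and interpreted them as densities of faces. The finite limit
roots of $f^{X^{(n)}}$ are $-1$ and the numbers
\[
-1/\rho_{d,k}=:-1-e^{\sigma_{d,k}},\qquad 2\le k\le d-1 .
\]
The symmetry in Theorem~\ref{thm:old} reads $\sigma_{d,d+1-k}=-\sigma_{d,k}$, so
it is enough to treat $k\le d/2$.

\begin{theoremIntro}\label{thm:location}
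Let $u_m:=\log(1+1/m)$. For $2\le k\le d/2$, with absolute implied constants,
\[
\sigma_{d,k}=
\begin{cases}
(d+1)\log\dfrac{u_{k-1}}{u_k}+\dfrac12\log\dfrac{k-1}{k+1}+O\Big(\dfrac kd\Big)
 &\text{if } k\le\frac12\sqrt d,\\[3mm]
\pi\cot\dfrac{\pi k}{d+1}+O\Big(\dfrac d{k^3}\Big)&\text{if } k>\frac12\sqrt d.
\end{cases}
\]
In particular, both errors are $O(d^{-1/2})$.
\end{theoremIntro}

For instance, the limit root of largest modulus is
\[
-\frac1{\sqrt3}\Big(\frac{\log2}{\log(3/2)}\Big)^{d+1}\big(1+O(1/d)\big).
\]
The closest earlier results concern the Eulerian polynomials. Asymptotics for their
roots go back to Sobolev \cite{So1,So2} and Sirazhdinov \cite{Si}; see
\cite{BBCF,Me} for recent accounts. By \cite[Section~4]{Br}, the roots of $q_d$ are
separated by Eulerian roots. This determines their limiting distribution, but it
locates the extreme ones only up to a factor exponential in $d$. To prove
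Theorem~\ref{thm:location} we apply two expansions that are classical in the
Eulerian case to the polynomial $q_d$, for which no closed form is available.

Section~\ref{sec:motivation} explains the geometry behind the results. In
Section~\ref{sec:main} we show that subdivision acts on roots as a contraction.
Theorems~\ref{thm:real}, \ref{thm:location} and \ref{thm:rate} are proved in
Sections~\ref{sec:real}, \ref{sec:location} and \ref{sec:rate}, respectively.
Section~\ref{sec:general} treats arbitrary complexes, and
Section~\ref{sec:computations} contains a small finite check and some numerical
comparisons.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric Motivation}\label{sec:motivation}

The sum of the numbers $\rho_k(q^X)$ is $f_{d-2}/f_{d-1}$, the number of
codimension-one faces per top-dimensional face. For a closed manifold this ratio is
$d/2$, and any deviation comes from boundary or branching. Subdivision multiplies
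the number of top-dimensional faces by $d!$, but it cuts each codimension-one face
into only $(d-1)!$ pieces. So the deviation is divided by $d$ at each step. If all
roots move in the same direction, nothing cancels in the sum, and the total distance
to the limit is divided by $d$ as well. This is the source of the rate in
Theorem~\ref{thm:rate}.

Purity enters through a single inequality. In a pure complex a face with $j$
vertices lies in at least $d-j$ faces with $j+1$ vertices. Double counting gives
\begin{equation}\label{eq:star}
(d-j)f_{j-1}\le(j+1)f_j\qquad(0\le j\le d-1).
\end{equation}
Equivalently,
\begin{equation}\label{eq:eta}
q^X(t)=f_{d-1}\sum_{i=0}^d\eta_i\binom di t^{d-i},\qquad
1=\eta_0\ge\eta_1\ge\dots\ge\eta_d>0 .
\end{equation}
Thus $q^X$ is a nonnegative combination of truncations of $(1+t)^d$, and only these
truncations have to be understood. We will prove Theorems~\ref{thm:real} and
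\ref{thm:rate} for every complex satisfying \eqref{eq:star}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Roots of barycentric subdivisions}\label{sec:main}

\subsection{The Operator $b$}
We recall some standard facts from \cite{Br,BW,DPS}. Let $b$ be the linear operator
on $\mathbb R[t]$ with $b\binom tk=t^k$. Then $q^{X'}=b\,q^X$. The coefficient of
$t^j$ in $b^nt^i$ counts the faces with $j$ vertices in the interior of the $n$th
subdivision of a simplex with $i$ vertices. The operator $b$ preserves the values at
$0$ and at $-1$, satisfies $(bg)'(0)=g(1)-g(0)$, and commutes with the substitution
$t\mapsto-1-t$. Moreover,
\begin{gather}
b(t^d+at^{d-1}+\cdots)=d!\Big(t^d+\Big(\frac{d-1}2+\frac ad\Big)t^{d-1}+\cdots\Big),
\label{eq:trace}\\
b\big((t+\alpha)g\big)=D_\alpha(bg),\qquad\text{where }
D_\alpha G:=(t+\alpha)G+t(1+t)G'.\label{eq:D}
\end{gather}
The polynomial $q_d$ is the unique monic solution of $bq_d=d!\,q_d$.

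We abbreviate
\[
\br{h_0,\dots,h_n}:=\sum_{j=0}^n h_jt^j(1+t)^{n-j}.
\]
Such brackets multiply like the polynomials $\sum h_jz^j$. Put $F_n:=bt^n$ and
$\Ft_n:=b(1+t)^n$, and let $A(n,j)$ count the permutations of $n$ letters with $j$
descents. For $n\ge1$,
\[
F_n=tE_n,\qquad \Ft_n=(1+t)E_n,\qquad E_n:=\br{A(n,0),\dots,A(n,n-1)}.
\]
The polynomial $E_n$ has leading coefficient $n!$, and its roots are simple and
symmetric about $-\frac12$. We write them as $-\xi_{n,k}$, where
$0<\xi_{n,1}<\dots<\xi_{n,n-1}<1$, and we set $\xi_{n,0}:=0$ and $\xi_{n,n}:=1$.

\subsection{Contraction of the Roots}
Inequalities between root vectors are meant coordinatewise. A real-rooted $g$ of
degree $d-1$ \emph{interlaces} a real-rooted $h$ of degree $d$ if
$\rho_k(h)\le\rho_k(g)\le\rho_{k+1}(h)$ for all $k$.

\begin{lemma}\label{lem:D}
Let $G$ have all its roots in $[-1,0]$, and let $\alpha\ge0$. Then $D_\alpha G$ has
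only real, nonpositive roots and is interlaced by $G$. The vector $\rho(D_\alpha G)$
is nondecreasing in $\alpha$. If $\alpha\le1$, its entries lie in $[0,1]$ and are
nondecreasing in each $\rho_i(G)$.
\end{lemma}

\begin{proof}
By continuity we may assume that the numbers $\rho_i=\rho_i(G)$, $1\le i\le m$, are
distinct and lie in $(0,1)$. Then
\[
\frac{D_\alpha G}G=t+\alpha+\sum_i\frac{t(1+t)}{t+\rho_i}
=(m+1)t+\alpha+\sum_i(1-\rho_i)-\sum_i\frac{\rho_i(1-\rho_i)}{t+\rho_i}.
\]
This function increases from $-\infty$ to $\infty$ on each of the $m+1$ intervals
cut out by its poles. It equals $\alpha$ at $0$ and $\alpha-1$ at $-1$. It is
increasing in $\alpha$, and for $t\in[-1,0]$ it is nondecreasing in each $\rho_i$.
All the assertions follow.
\end{proof}

Part (1) of the next lemma is due to Br\"and\'en \cite[Section~4]{Br}. Part (3) uses
the principle, known from Crandall and Tartar \cite{CT}, that a monotone map which
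controls sums also controls $\ell^1$-distances.

\begin{lemma}\label{lem:contraction}
Let $g$ and $h$ be real-rooted, with all roots of $g$ in $[-1,0]$.
\begin{enumerate}
\item The roots of $bg$ lie in $[-1,0]$. If $h$ has the same degree as $g$ and
$0\le\rho(h)\le\rho(g)$, then $\rho(bh)\le\rho(bg)$.
\item If the roots of $h$ lie in $[-1,0]$ and $g$ interlaces $h$, then $bg$
interlaces $bh$.
\item Suppose that $g$ and $h$ have degree $d$, and that $\rho_k(h)\in[0,1]$ for
$k<d$. Then $bh$ is real-rooted, $\rho_k(bh)\in[0,1]$ for $k<d$, and
\[
\|\rho(bh)-\rho(bg)\|_1\le\frac1d\,\|\rho(h)-\rho(g)\|_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The statements on the location of the roots follow from \eqref{eq:D} and
Lemma~\ref{lem:D}, by adding one linear factor at a time and taking the factor
$t+\rho_d$ last.

To compare $bh$ with $bg$, change the $\rho_k(h)$ into the $\rho_k(g)$ one at a
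time, beginning with $k=d$. Each step varies $\alpha\ge0$ in a product $(t+\alpha)p$,
where $p$ has its roots in $[-1,0]$. By Lemma~\ref{lem:D}, all entries of
$\rho(D_\alpha bp)$ move in the same direction as $\alpha$. This gives (1). By
\eqref{eq:trace}, their sum moves by $1/d$ times the change in $\alpha$, which gives
(3).

In (2) we have $\rho(tg)\le\rho(h)\le\rho((1+t)g)$. Hence
$\rho(D_0bg)\le\rho(bh)\le\rho(D_1bg)$, and $bg$ interlaces both $D_0bg$ and $D_1bg$.
\end{proof}

Call a polynomial $G$ of degree $n$ \emph{separated} if it is real-rooted and
$\rho(F_n)\le\rho(G)\le\rho(\Ft_n)$, that is, $\xi_{n,k-1}\le\rho_k(G)\le\xi_{n,k}$
for all $k$. By (1), $bg$ is separated whenever the roots of $g$ lie in $[-1,0]$. In
particular $q_d$ is separated. The equation $bq_d=d!\,q_d$ also gives
$q_d(0)=q_d(-1)=0$ and $q_d'(0)>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reality of the roots}\label{sec:real}

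We prove Theorem~\ref{thm:real} by testing signs at the Eulerian roots.

\subsection{Two Cones}

\begin{definition}
For $g$ of degree at most $n$ and $0\le k\le n$, let
\[
L_{n,k}(g):=(-1)^k(bg)(-\xi_{n,k}).
\]
Let $\Pi_n$ be the cone of those $g$ with $L_{n,k}(g)\ge0$ for $1\le k\le n-1$. Let
$\Pi_n^+$ be the subcone on which this also holds for $k=0$ and $k=n$.
\end{definition}

If $g=\br{h_0,\dots,h_n}$, then $L_{n,0}(g)=h_0$ and $L_{n,n}(g)=h_n$. If $bg$ is
separated, of degree $n$, and has positive leading coefficient, then $g\in\Pi_n^+$.
So $\Pi_n^+$ contains every bracket with nonnegative entries.

\begin{lemma}\label{lem:test}
Let $g\in\Pi_d$ have degree $d$ and positive leading coefficient, with $g(0)\ge0$.
Then $bg$ is real-rooted, $\xi_{d,k-1}\le\rho_k(bg)\le\xi_{d,k}$ for $k<d$, and
$\rho_d(bg)\ge\xi_{d,d-1}$.
\end{lemma}

\begin{proof}
The hypotheses say that $bg/F_d=a+\sum_{k=0}^{d-1}c_k/(t+\xi_{d,k})$ with $a>0$ and
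$c_k\ge0$. If all $c_k$ are positive, this function has a zero between any two
consecutive poles and one to the left of all poles. The general case is a limit of
this one.
\end{proof}

\begin{lemma}\label{lem:closure}
If $g\in\Pi_n^+$, then $g\cdot\br{h_0,\dots,h_m}\in\Pi_{n+m}^+$ whenever all
$h_j\ge0$.
\end{lemma}

\begin{proof}
It is enough to multiply by $t+\alpha$ with $\alpha\in\{0,1\}$. By Lagrange
interpolation, $bg$ is a nonnegative combination of the polynomials
$G_k=t(1+t)E_n/(t+\xi_{n,k})$, $0\le k\le n$. Each of them is separated. By
Lemma~\ref{lem:D},
\[
\rho(F_{n+1})=\rho(D_0F_n)\le\rho(D_\alpha G_k)\le\rho(D_1\Ft_n)=\rho(\Ft_{n+1}).
\]
So each $D_\alpha G_k$ is separated, and \eqref{eq:D} finishes the proof.
\end{proof}

Lemma~\ref{lem:closure} turns an inequality in low degree into one in every degree.
The ones we need are verified in Section~\ref{sec:computations}.

\begin{lemma}\label{lem:finite}
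The following polynomials lie in $\Pi_n^+$, where $n+1$ is the number of entries:
\begin{align*}
P_1&=\br{0,4,-1,0},& P_2&=\br{0,0,3,-1,0},\\
P_3&=\br{0,0,0,1+\sqrt2,-1,0},& P_4&=\br{0,16,1,11,-5,1},\\
P_5&=\br{0,8,-5,4,-1,0},& P_6&=\br{0,8,-5,4,0},\\
P_7&=\br{0,7,-2,1,0},& P_8&=\br{0,0,4,-3,1,0},\\
P_9&=\br{0,0,16,-8,1,1},& P_{10}&=\br{0,11,17,-7,3},\\
P_{11}&=\br{0,16,96,6,-4,6}.
\end{align*}
\end{lemma}

Fix $n$ and $1\le k\le n-1$, and put $w_j:=L_{n,k}(t^j(1+t)^{n-j})$. Then $w_j\ge0$
and $w_0=w_n=0$. Multiplying $P_1$, $P_2$, $P_3$ by powers of $t$ and $1+t$ gives,
for $j<n$,
\begin{equation}\label{eq:growth}
\begin{gathered}
w_{j+1}\le4w_j\quad(j\ge1),\qquad w_{j+1}\le3w_j\quad(j\ge2),\\
w_{j+1}\le(1+\sqrt2)w_j\quad(j\ge3).
\end{gathered}
\end{equation}

\subsection{Truncations of the Simplex}
For $N\ge0$ let
\[
Y_{d,N}:=b\sum_{i\le\min(N,d)}\binom di t^{d-i}=\sum_{i\le\min(N,d)}\binom diF_{d-i}.
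\]
We have $Y_{d,0}=F_d$, and $Y_{d,N}=\Ft_d$ for $N\ge d$. These lie in $\Pi_d^+$. The
next three lemmas show that $Y_{d,N}\in\Pi_d$ for all $N$ once $d\ge4$.

\begin{lemma}\label{lem:N1}
If $d\ge4$, then $Y_{d,1}\in\Pi_d$.
\end{lemma}

\begin{proof}
Fix $1\le k\le d-1$, and let $w_j$ be as above with $n=d$. Write
$F_{d-1}=\sum_{j=1}^{d-1}A_jt^j(1+t)^{d-1-j}$, where $A_j=A(d-1,j-1)$. Since
$Y_{d,1}=D_0F_{d-1}+dF_{d-1}$, we find
\[
L_{d,k}(Y_{d,1})=\sum_{j=1}^{d-1}A_j\big((d+j)w_j-jw_{j+1}\big).
\]
By \eqref{eq:growth} and $w_d=0$, the terms with $j=1$, $2$, $d-1$ are nonnegative,
and for $j\ge3$ the $j$th term is at least $A_j(d-\sqrt2j)w_j$. If $d\le6$, then
$d\ge\sqrt2(d-2)$, and we are done.

Let $d\ge7$ and $K=1+\sqrt2$. For $j\ge3$ the ratio $w_j/K^j$ is nonincreasing,
while $d-\sqrt2j$ changes sign once, from positive to negative. So it suffices to
prove that $\sum_{j\ge3}A_j(d-\sqrt2j)K^j\ge0$.

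Let $\mathcal A(z)=\sum A_jz^j=z\prod_{i=1}^{d-2}(z+x_i)$. The $x_i$ are positive,
and they are permuted by $x\mapsto1/x$. Since
\[
\frac K{K+x}+\frac K{K+1/x}=1+\frac{K^2-1}{K^2+1+K(x+1/x)}\le\frac{2K}{K+1}=\sqrt2,
\]
we get $K\mathcal A'(K)/\mathcal A(K)\le1+(d-2)/\sqrt2$. Together with
$A_j=A_{d-j}$, this gives
\[
\sum_{j\ge1}A_j(d-\sqrt2j)K^j\ge(2-\sqrt2)\mathcal A(K)\ge(2-\sqrt2)(d-1)!\,K^{d/2}.
\]
The terms with $j=1,2$ contribute at most $d\,2^{d-1}K^2$. This is smaller than the
right side for $d=7$, and hence for all $d\ge7$.
\end{proof}

For $N\ge2$ we use a recursion. By the generating function in \cite{DPS}, we have
$F(x):=\sum F_nx^n/n!=1/(1-t(e^x-1))$. Hence
$\sum_dY_{d,N}x^d/d!=\varepsilon_N(x)F(x)$, where
$\varepsilon_N=\sum_{i\le N}x^i/i!$. From $F'=te^xF^2$ and $1+te^xF=(1+t)F$ we obtain
\[
(\varepsilon_NF)'=(1+t)\,(\varepsilon_NF)\,F-\frac{x^N}{N!}F .
\]
Comparing coefficients gives, for $d>N$,
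\begin{equation}\label{eq:rec}
Y_{d,N}=\sum_{\substack{0\le i\le d-1\\ i\ne N}}\binom{d-1}i(1+t)Y_{i,N}F_{d-1-i}
+\binom{d-1}NZ_NF_{d-1-N},
\end{equation}
where
\[
Z_N:=(1+t)\Ft_N-1=\br{z_0,\dots,z_{N+1}},\qquad z_j=A(N,j)-(-1)^j\binom{N+1}j .
\]

\begin{lemma}\label{lem:Z}
If $N\ge3$ and $i,l\ge0$, then $t^i(1+t)^lZ_N\in\Pi_{N+1+i+l}$.
\end{lemma}

\begin{proof}
For $N=3$ we have $Z_3=\br{0,8,-5,4,-1}$. If $l\ge1$, apply Lemma~\ref{lem:closure}
to $(1+t)Z_3=P_5$. If $l=0$, then $t^iZ_3=t^iP_6-t^{i+4}$, and the functionals that
define $\Pi_{i+4}$ vanish on $t^{i+4}$. For $N=4$ we have $Z_4=P_4$.

Let $N\ge5$. We first note that $A(N,j)\ge\binom{N+1}j$ for $j\le N-2$. For $j=N-2$
this is $2^N-N-1\ge\binom N2+\binom N3$. For smaller $j$ it follows by induction from
$A(N,j)\ge A(N-1,j)+A(N-1,j-1)$.

So $z_j$ can be negative only for even $j\ge N-1$. We claim that $z_{j-1}\ge3|z_j|$
in each such case. For $j=N+1$ this is $N+1\ge3$. For $j=N\ge6$ it is
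$1+\binom{N+1}2\ge3(N+1)$. For $j=N-1$ it is
\[
A(N,N-2)+\binom{N+1}3\ge3\binom{N+1}2-3 .
\]
This reads $46\ge42$ when $N=5$. When $N\ge7$ the left side is at least
$2\binom{N+1}3\ge4\binom{N+1}2$. The claim and the second inequality in
\eqref{eq:growth} give $\sum_jz_jw_{i+j}\ge0$.
\end{proof}

\begin{lemma}\label{lem:N2}
If $d\ge4$ and $N\ge2$, then $Y_{d,N}\in\Pi_d$.
\end{lemma}

\begin{proof}
We first prove by induction on $i$ that $(1+t)Y_{i,N}\in\Pi_{i+1}^+$ for all $i\ge0$.
This polynomial is nonnegative at $0$ and vanishes at $-1$, so we only need
membership in $\Pi_{i+1}$. For $i\le N$ it is a bracket with nonnegative entries.
For $i>N$, multiply \eqref{eq:rec}, with $d=i$, by $1+t$. By induction and
Lemma~\ref{lem:closure}, only the term $(1+t)Z_NF_m$ with $m=i-1-N$ needs attention.
For $N\ge3$ it is covered by Lemma~\ref{lem:Z}. Let $N=2$, so that
$Z_2=\br{0,4,-3,1}$. If $m\ge1$, then $F_m=tE_m$ and $(1+t)Z_2F_m=P_8E_m$. If $m=0$,
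we check directly that $(1+t)Y_{3,2}=P_7$. This completes the induction.

By \eqref{eq:rec}, it now suffices to show that $Z_NF_m\in\Pi_d$ for $m=d-1-N\ge0$.
For $N\ge3$ this is again Lemma~\ref{lem:Z}. Let $N=2$ and $d\ge6$. Then $m\ge3$ and
$A(m,m-2)\ge4$, so
\[
F_m=t^{m-1}\br{4,1}+t(1+t)H
\]
for a bracket $H$ with nonnegative entries. Hence $Z_2F_m=t^{m-2}P_9+P_8H\in\Pi_d$.
The two remaining cases are $Y_{4,2}=P_{10}$ and $Y_{5,2}=P_{11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $X$ satisfy \eqref{eq:star}, and put $G=q^{X^{(2)}}$. By
Lemma~\ref{lem:contraction}(3), it is enough to show that $G$ is real-rooted with
$\rho_k(G)\in[0,1]$ for $k<d$.

By \eqref{eq:eta}, $q^{X'}$ is a nonnegative combination of the $Y_{d,N}$. If
$d\ge4$, it therefore lies in $\Pi_d$, and Lemma~\ref{lem:test} applies. If $d=3$,
then
\[
G/f_2=36t^3+(48+12\eta_1)t^2+(13+9\eta_1+3\eta_2)t+\eta_3 .
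\]
Its values at $0$, $-\frac13$ and $-\frac56$ are
\[
\eta_3>0,\qquad-\tfrac13-\tfrac53\eta_1-\eta_2+\eta_3<0,\qquad
\tfrac53+\tfrac56\eta_1-\tfrac52\eta_2+\eta_3>0 .
\]
If $d=2$, then $G(0)=1$ and $G(-\frac12)=1-\frac12(f_0+f_1)<0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Location of the limit roots}\label{sec:location}

In this section and the next, all implied constants are absolute and $o(1)$ refers
to $d\to\infty$. We may assume that $d$ is large.

\subsection{An Expansion of $b$}
Put $c:=t+\frac12$. From the definition of $b$,
\begin{equation}\label{eq:series}
\sum_{m\ge0}g(m)z^m=\frac1{1-z}\,(bg)\Big(\frac z{1-z}\Big)\qquad(|z|<1).
\end{equation}
Take $z=e^{-s}$, so that $t=1/(e^s-1)$. Then \eqref{eq:series} says that
$b(c^n)=2\sinh(s/2)\,(-d/ds)^n\big(2\sinh(s/2)\big)^{-1}$. Write a monic polynomial of
degree $d$ as $g=\sum_ja_jc^{d-j}$, and set $\gamma_j:=a_j(d-j)!/d!$. The partial
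fraction expansion of $1/\sinh$ gives, for $s\notin2\pi i\mathbb Z$,
\begin{equation}\label{eq:poisson}
\frac{(bg)(t)}{d!}=2\sinh\frac s2\sum_{j=0}^d\gamma_j\sum_{l\in\mathbb Z}
\frac{(-1)^l}{(s+2\pi il)^{d+1-j}},
\end{equation}
where the inner sum for $j=d$ is taken symmetrically.

The interval $-1<t<0$ corresponds to $s=\sigma+\pi i$ with $\sigma$ real and
$t=-1/(1+e^\sigma)$. For $l\ge0$ write $\sigma+(2l+1)\pi i=r_le^{i\theta_l}$ with
$0<\theta_l<\pi$, and put
\[
r:=r_0,\qquad\theta:=\theta_0,\qquad\varphi:=(d+1)\theta .
\]
Thus $\sigma=\pi\cot\theta$ and $r=\pi/\sin\theta$. Pairing $l$ with $-1-l$ in
\eqref{eq:poisson} gives $(bg)(t)=4\,d!\cosh(\sigma/2)\,r^{-d-1}\Psi_g(\sigma)$, where
\begin{equation}\label{eq:Psi}
\Psi_g(\sigma):=\sum_{j=0}^d\gamma_jr^j\sum_{l\ge0}(-1)^l\Big(\frac r{r_l}\Big)^{d+1-j}
\sin\big((d+1-j)\theta_l\big).
\end{equation}

\begin{definition}
We call $g$ \emph{admissible} if each $|a_j|$ is at most the coefficient of $x^j$ in
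$\exp(2x+dx^2/8)$.
\end{definition}

The polynomial $q_d$ is admissible. Indeed, it is a power of $c$ times at most $d/2$
factors $c^2-y^2$ with $|y|\le\frac12$.

\begin{lemma}\label{lem:estimates}
Let $g$ be admissible.
\begin{enumerate}
\item If $\sigma\ge0$ and $r\le2.1\sqrt d$, then
$|\Psi_g(\sigma)-\sin\varphi|\le0.9\,|\sin\varphi|+O(r/d)$.
\item If $r\le\log^2d$, then with $\beta_g:=\pi\gamma_1+2\pi\sigma\gamma_2$ we have
\[
\Psi_g(\sigma)=\big(1+O(r^2/d)\big)\sin(\varphi-\beta_g)+O(r^4/d^2).
\]
\item For integers $m\ge1$ we have
$(bg)(m)/d!=\big(m(m+1)\big)^{-1/2}u_m^{-d-1}\big(1+O(1/d)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d!/(d-j)!\ge(d!)^{j/d}\ge(d/e)^j$, the number $|\gamma_j|$ is at most the
coefficient of $y^j$ in $\exp(2ey/d+e^2y^2/(8d))$. So $\sum_{j\ge1}|\gamma_j|=O(1/d)$,
and for $\pi\le r\le2.1\sqrt d$,
\[
\sum_j|\gamma_j|(2r)^j=O(1),\quad\sum_jj|\gamma_j|r^j=O\Big(\frac{r^2}d\Big),\quad
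\sum_{j\ge3}|\gamma_j|r^j=O\Big(\frac{r^4}{d^2}\Big).
\]
For fixed $j$ we have $d!/(d-j)!\sim d^j$. Dominated convergence therefore gives
\[
\sum_j|\gamma_j|r^j\le e^{2.1^2/8}+o(1)<1.74 .
\]

The inner sum in \eqref{eq:Psi} is always $O(r)$. For $j<d$ it is bounded by
$\sum_l(r/r_l)^2$, and for $j=d$ it equals $r/(4\cosh(\sigma/2))$. Hence the terms
with $j>d/2$ contribute $O(r2^{-d/2})$, and we discard them. For $j\le d/2$,
\[
\Big(\frac r{r_l}\Big)^{d+1-j}\le\omega_l:=\Big(1+\frac{4\pi^2l(l+1)}{r^2}\Big)^{-d/4}.
\]
Bernoulli's inequality gives $\omega_l\le(r^2/(dl^2))^3$ for $l\ge1$ and $d\ge12$. By
dominated convergence again,
\[
\sum_{l\ge0}(2l+1)\omega_l\le\sum_{l\ge0}(2l+1)e^{-\pi^2l(l+1)/2.1^2}+o(1)<1.04 .
\]

(1) For $\sigma\ge0$ we have $\theta=O(1/r)$ and
$\theta_l-(2l+1)\theta=O(l^3/r^3)$. This follows from $\arctan y=y+O(y^3)$ if
$\sigma\ge1$, and is trivial otherwise. Using
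$|\sin((2l+1)\varphi)|\le(2l+1)|\sin\varphi|$, we get
\[
\big|\sin((d+1-j)\theta_l)\big|\le(2l+1)|\sin\varphi|
+O\Big(\frac{j(2l+1)}r+\frac{dl^3}{r^3}\Big).
\]
Multiply by $|\gamma_j|r^j\omega_l$ and sum over $(j,l)\ne(0,0)$. The first term
contributes at most $(1.74\cdot1.04-1)|\sin\varphi|\le0.9\,|\sin\varphi|$. The others
contribute $O(r/d+r^3/d^2)=O(r/d)$.

(2) The terms with $l\ge1$ contribute $O(r^6/d^3)$, and those with $j\ge3$ contribute
$O(r^4/d^2)$. What remains is the imaginary part of
$e^{i\varphi}(1+\gamma_1\bar s+\gamma_2\bar s^2)$, where $\bar s=\sigma-\pi i$. This is
$(1+O(r^2/d))\sin\varphi-\beta_g\cos\varphi$, and $\beta_g=O(r/d)$.

(3) Take $s=u_m\in(0,\log2]$ in \eqref{eq:poisson}. Then
$2\sinh(s/2)=(m(m+1))^{-1/2}$, and each inner sum is $s^{j-d-1}+O(1)$. The double sum
is thus $s^{-d-1}\big(1+O(1/d)+O(s^{d+1})\big)$.
\end{proof}

\subsection{The Two Ranges}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
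For each $k$ with $2\le k\le d/2$ we find a root of $q_d$ whose parameter
$\hat\sigma_k$ satisfies the stated estimate. We then show that
$\hat\sigma_k=\sigma_{d,k}$. Recall that $bq_d=d!\,q_d$.

Suppose first that $k>\frac12\sqrt d$. At the two points $\varphi=k\pi\pm C/k$ we have
$\sigma>0$, $r\le2.1\sqrt d$ and $r/d=O(1/k)$. If $C$ is a large enough absolute
constant, Lemma~\ref{lem:estimates}(1) shows that $\Psi_{q_d}$ has the sign of
$\sin\varphi$ at both points. So it vanishes between them. There
$|d\sigma/d\varphi|=r^2/(\pi(d+1))=O(d/k^2)$, which gives the second estimate.

Now let $k\le\frac12\sqrt d$, and put $\tau:=d/k^2\ge4$. Let
$v_m(\sigma):=q_d(m)e^{-\sigma(m-k+1/2)}$ for $m\ge1$, and $v_m:=0$ for $m\le0$. By
\eqref{eq:series} with $z=-e^{-\sigma}$, for $\sigma>0$ the value
$q_d(-1/(1+e^\sigma))$ is a nonzero multiple of
\[
\Theta(\sigma):=\sum_{i\ge0}(-1)^i\big(v_{k+i}(\sigma)-v_{k-1-i}(\sigma)\big).
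\]
Put $\sigma_k^0:=\log(q_d(k)/q_d(k-1))$. At this point $v_k$ and $v_{k-1}$ have a common
value $v$. The numbers $\rho_{d,i}$ have mean $\frac12$, so convexity gives
\begin{equation}\label{eq:concave}
\sigma_k^0\ge\frac dk,\qquad
\frac{q_d(m+1)q_d(m-1)}{q_d(m)^2}=\prod_i\Big(1-\frac1{(m+\rho_{d,i})^2}\Big)
\le e^{-d/(m+1/2)^2}
\end{equation}
for $m\ge1$. Since $k+\frac12\le\frac54k$, it follows that at $\sigma^0_k$
\begin{equation}\label{eq:decay}
v_{k+i},\ v_{k-1-i}\le v\,e^{-0.64\tau i}\qquad(i\ge0).
\end{equation}
Hence, for $|\sigma-\sigma_k^0|\le0.1$,
\begin{align*}
-\Theta'(\sigma)&=\sum_{i\ge0}(-1)^i(i+\tfrac12)(v_{k+i}+v_{k-1-i})\\
&\ge v\Big(1-\sum_{i\ge1}(2i+1)e^{-2.46i+0.05}\Big)\ge\frac v2 .
\end{align*}

To estimate $\Theta(\sigma_k^0)$, let $\lambda(y):=\log q_d(k-\frac12+y)$ and
$x:=i+\frac12$. On $|y|\le k/2$ we have $\lambda'''=O(d/k^3)$. So for $x\le k/2$,
\[
\log\frac{v_{k+i}}{v_{k-1-i}}
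=\lambda(x)-\lambda(-x)-2x\big(\lambda(\tfrac12)-\lambda(-\tfrac12)\big)
=O\Big(\frac{dx^3}{k^3}\Big).
\]
With \eqref{eq:decay} this gives
$v_{k+i}-v_{k-1-i}=O(v\,e^{-0.64\tau i}dx^3/k^3)$. For $x>k/2$ the same bound follows
from \eqref{eq:decay} alone. The term with $i=0$ vanishes, so
\[
\Theta(\sigma_k^0)=O\Big(v\,\frac d{k^3}e^{-0.64\tau}\Big)
=O\Big(v\,\frac kd\,\tau^2e^{-0.64\tau}\Big)=O\Big(v\,\frac kd\Big).
\]
Therefore $\Theta$ has a zero $\hat\sigma_k=\sigma_k^0+O(k/d)$. Evaluating
$\sigma_k^0$ by Lemma~\ref{lem:estimates}(3) gives the first estimate.

It remains to check that $\hat\sigma_2>\hat\sigma_3>\dots>\hat\sigma_{\lfloor d/2\rfloor}>0$.
In the range $k>\frac12\sqrt d$ this is clear from the values of $\varphi$. In the other
range, \eqref{eq:concave} gives $\sigma_k^0-\sigma_{k+1}^0\ge0.64\tau>2$, while the
errors are $o(1)$. For $k=\lfloor\frac12\sqrt d\rfloor$, where the ranges meet,
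\[
\sigma_k^0-\pi\cot\frac{\pi(k+1)}{d+1}\ge\frac dk-\frac{d+1}{k+1}=4+o(1).
\]
By symmetry, at most $\lfloor d/2\rfloor-1$ of the $\sigma_{d,k}$ are positive. We have
thus found all of them, in the correct order.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
If $X$ is a simplex, then $q^X=(1+t)^d$, and Lemma~\ref{lem:contraction}(1) gives
$\rho(q^{X^{(n)}})\ge\rho(q_d)$. So $\delta_n(X)$ is the difference of the two root
sums. By \eqref{eq:trace} it equals $\frac12d\cdot d^{-n}$.

Let $C_d$ be the supremum of $d\,\delta_2(X)$ over all $(d-1)$-dimensional complexes
satisfying \eqref{eq:star}. It is finite, since the entries of $\rho(q^{X^{(2)}})$ are
nonnegative and have sum at most $d$. The proof of Theorem~\ref{thm:real} and
Lemma~\ref{lem:contraction}(3) give $\delta_n(X)\le d^{2-n}\delta_2(X)\le C_dd^{1-n}$.
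We have seen that $C_d\ge\frac12$. It remains to prove that
$\delta_2(X)\le(\frac12+o(1))/d$, uniformly in $X$.

Put
\[
g:=\frac{q^{X'}}{d!\,f_{d-1}}=\sum_{i=0}^d\frac{\eta_i}{i!}\,\frac{F_{d-i}}{(d-i)!},
\qquad G:=\frac{bg}{d!}.
\]
Lemma~\ref{lem:test} applies to $g$, and $q_d$ is separated. So the open intervals
between corresponding roots of $G$ and $q_d$ are disjoint, and $\delta_2(X)$ is the
length of
\[
B:=\{t\in\mathbb R: G(t)q_d(t)<0\}\subset(-\infty,0).
\]

We first bound the part of $B$ to the left of $-1$. Since $b$ preserves values at $-1$,
we have $|G(-1)|\le2^d/d!^2$ and $|E_d(-1)|=1$. Also
\[
\prod_{k<d}\big(1-\rho_k(G)\big)\ge\prod_{k=1}^{d-1}(1-\xi_{d,k})=\frac1{d!}.
\]
Hence $|\rho_d(G)-1|\le2^d/d!=o(1/d)$. The set of $t\in(-1,0)$ with $r>\log^2d$ also
has length $o(1/d)$.

On the remaining range we use Lemma~\ref{lem:estimates}(2). For $n\ge1$ the polynomial
$F_n/n!$ is $c-\frac12$ times a monic polynomial whose roots are symmetric in
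$-\frac12\le c\le\frac12$. So the coefficients $a_j$ of $g$ are bounded by those of
$e^x(1+x/2)\exp(dx^2/8)$, and $g$ is admissible.

We next compare $\beta_g$ with $\beta_{q_d}$. As $b$ commutes with $c\mapsto-c$, there
is a number $\kappa_d$, depending only on $d$, with
\[
\frac1{d!}\,b\big(c^d+p_1c^{d-1}+p_2c^{d-2}+\cdots\big)
=c^d+\frac{p_1}dc^{d-1}+\Big(\kappa_d+\frac{p_2}{d(d-1)}\Big)c^{d-2}+\cdots .
\]
For $q^X/f_{d-1}$ we have $p_1=d(\eta_1-\frac12)$ and $p_2=O(d^2)$. For $q_d$ we have
$p_1=0$ and $p_2=O(d)$. Therefore
\[
|\gamma_1(g)|\le\frac1{2d},\qquad\gamma_1(q_d)=0,\qquad
\gamma_2(g)-\gamma_2(q_d)=O(d^{-2}).
\]
Put $\psi:=\varphi-\beta_{q_d}$ and $\epsilon:=d^{-2}\log^8d$. By
Lemma~\ref{lem:estimates}(2), if $t\in B$ and $r\le\log^2d$, then modulo $\pi$ the
number $\psi$ lies within $O(\epsilon)$ of the interval between $0$ and $\pi\gamma_1(g)$.

For $r\le2\log^2d$ we have $d\psi/d\sigma=-(1+o(1))\pi(d+1)/r^2$. So on an interval
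where $\psi$ changes by $\pi$, the variable $\sigma$ changes by $o(1)$, and $dt/d\psi$
is constant up to a factor $1+o(1)$. The points of $B$ with $r\le\log^2d$ therefore
fill at most a fraction
\[
(1+o(1))\Big(\frac1{2d}+O(\epsilon)\Big)=\frac{1+o(1)}{2d}
\]
of each such interval. Cover the range $r\le\log^2d$ by consecutive intervals of this
kind. They lie in $(-1,0)$, so their total length is at most $1$. This proves the
required bound on the length of $B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence for Other Complexes}\label{sec:general}

Adding isolated vertices to $X$ changes only the coefficient of $t$ in $q^{X^{(n)}}$.
For $d\ge3$ and any given $n$, enough of them will destroy the log-concavity of the
coefficients, and hence the reality of the roots. So for general complexes the number
of subdivisions must depend on $X$. The following bound always suffices.

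\begin{theorem}\label{thm:general}
Let $X$ be any complex of dimension $d-1$. Suppose that at most $Mf_{d-1}$ of its faces
lie in no $(d-1)$-dimensional face, and let $m\ge1$ be an integer with $d^{m-1}\ge M$.
Then for every $n\ge m+2$ the polynomial $f^{X^{(n)}}$ has only real roots, and
$\delta_n(X)\le C_d\,d^{m+1-n}$.
\end{theorem}

\begin{proof}
It is enough to show that $X^{(m)}$ satisfies \eqref{eq:star}. We first prove that,
coefficientwise,
\begin{equation}\label{eq:dominate}
b^mt^{i+1}\ge(i+1)^{m-1}\,b^mt^i\qquad(i\ge1).
\end{equation}
Let $P=b^mt^{i+1}$ and $Q=b^mt^i$. Both have a simple root at $0$, and $Q$ interlaces $P$
by Lemma~\ref{lem:contraction}(2). So $Q=\sum_kc_kP/(t+\rho_k)$ with $c_k\ge0$, where
the $-\rho_k$ are the nonzero roots of $P$. Coefficientwise $P/(t+\rho_k)\le P/\rho_k$,
and hence $Q\le(Q'(0)/P'(0))P$. Finally,
\[
\frac{P'(0)}{Q'(0)}=\frac{(b^{m-1}t^{i+1})(1)}{(b^{m-1}t^i)(1)}\ge(i+1)^{m-1}.
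\]
Indeed, the right side is the ratio of the leading coefficients of these two
polynomials, and their roots interlace. This proves \eqref{eq:dominate}.

Fix $0\le j\le d-1$. For a face $S$ of $X^{(m)}$ with $j$ vertices, let its
\emph{excess} be the number of faces with $j+1$ vertices containing $S$, minus $d-j$.
We must show that the total excess is nonnegative.

If $S$ lies in a $(d-1)$-dimensional face of $X^{(m)}$, its excess is nonnegative. If
$S$ is interior to a $(d-1)$-dimensional face of $X$, its excess is at least $d-j$. To
see this, choose a top-dimensional face $T\supset S$. For each vertex $v\in T\setminus S$,
the face $T\setminus v$ lies in a second top-dimensional face, with a new vertex $v'$.
Color the vertices of $X^{(m)}$ by the dimensions of the corresponding faces of
$X^{(m-1)}$. Then $v'$ has the color of $v$, so these $d-j$ new vertices are distinct.

Every face of negative excess has excess at least $-(d-j)$, and is interior to one of the
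at most $Mf_{d-1}$ exceptional faces of $X$. By \eqref{eq:dominate}, such faces number at
most $Md^{1-m}\le1$ times the faces with $j$ vertices that are interior to
$(d-1)$-dimensional faces of $X$. So the total excess is nonnegative.
\end{proof}

\begin{remark}\label{rem:one}
One subdivision is not enough in Theorem~\ref{thm:real}. For two disjoint triangles,
$q^{X'}=12t^3+24t^2+14t+1$ has discriminant $-5424$.

There are also examples for every large $d$. Off $[-1,0]$, the ratio $nF_{n-1}/F_n$
converges locally uniformly to $s=\log(1+1/t)$; see \cite[Section~3]{BBCF}. Hence
$Y_{d,2}/F_d\to1+s+s^2/2$, which vanishes at $s=-1+i$. By Hurwitz's theorem, $Y_{d,2}$
has a nonreal root when $d$ is large. Fix such a $d$, and let $X$ be generated by a
maximal family of $d$-subsets of a $v$-set, any two of which share at most $d-3$
elements. By maximality the family has at least a constant times $v^{d-2}$ members. So
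$\eta_1=\eta_2=1$, while $\eta_i\to0$ for $i\ge3$ as $v\to\infty$. Thus
$q^{X'}/f_{d-1}\to Y_{d,2}$, and $q^{X'}$ has a nonreal root for large $v$.
\end{remark}

Our arguments rely on the identity \eqref{eq:D}, which is special to barycentric
subdivision. The convergence itself was extended to general subdivision methods in
\cite{DPS}, which suggests the following.

\begin{question}
For which subdivision methods does a fixed number of steps make the $f$-polynomial of
every pure complex real-rooted?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computations}\label{sec:computations}

We begin with the finite check that was postponed in Section~\ref{sec:real}.

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
The first and last entries of each $P_i$ are nonnegative. So we must check that
$\sum h_jw_j\ge0$ for each of the $n-1$ vectors $(w_1,\dots,w_{n-1})$. Write
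$b(t^j(1+t)^{n-j})=(1+t)^nH_{n,j}(z)$, where $z=t/(1+t)$. Then
$H_{n,n-j}(z)=z^nH_{n,j}(1/z)$, and \eqref{eq:series} gives
\begin{gather*}
H_{3,1}=4z+2z^2,\qquad H_{4,1}=8z+14z^2+2z^3,\qquad H_{4,2}=4z+16z^2+4z^3,\\
H_{5,1}=16z+66z^2+36z^3+2z^4,\qquad H_{5,2}=8z+60z^2+48z^3+4z^4 .
\end{gather*}
We evaluate these at the roots of the Eulerian polynomials. The roots are given by
$z+1/z=-4$ for $n=3$, by $z=-1$ or $z+1/z=-10$ for $n=4$, and by
$z+1/z=-13\pm\sqrt{105}$ for $n=5$. Up to positive factors, the resulting vectors are the
following and their reversals, with decimals rounded:
\[
\begin{array}{ll}
n=3:&(1,\ 2+\sqrt3);\\
n=4:&(3-\sqrt6,\ 2,\ 3+\sqrt6),\quad(1,\ 2,\ 1);\\
n=5:&(0.5698,\ 2.0422,\ 5.5031,\ 13.2223),\quad(2.5419,\ 6.1825,\ 9.2549,\ 5.9034).
\end{array}
\]
The minimum of $\sum h_jw_j$ over these vectors is approximately
\[
\begin{array}{ccccccccccc}
P_1&P_2&P_3&P_4&P_5&P_6&P_7&P_8&P_9&P_{10}&P_{11}\\\hline
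0.27&0.55&0.06&5.58&3.14&2&4&2.87&1.87&1.91&185.3
\end{array}
\]
Rounding the vectors changes each sum by less than $0.01$, so all the sums are positive.
\end{proof}

The formulas of Theorem~\ref{thm:location} are already close for small $d$. For $d=10$,
the roots tabulated in \cite{DPS} give
\[
\begin{array}{c|cccc}
k&2&3&4&5\\\hline
\sigma_{10,k}&5.174&2.802&1.463&0.459\\
\pi\cot(\pi k/11)&4.888&2.722&1.435&0.452
\end{array}
\]
and for $k=2$ the first formula gives $5.349$.

The paper \cite{DPS} closes with two unproved observations of \"Ozoguz. One is that
some ratios of limit roots seem to converge as $d$ grows. Theorem~\ref{thm:location}
proves a statement of this kind: for each fixed $k\ge2$,
\[
\lim_{d\to\infty}\frac{\rho_{d,k}}{\rho_{d+1,k}}=\frac{\log(1+1/(k-1))}{\log(1+1/k)} .
\]
For $k=2$ the limit is $1.7095\ldots$. The other observation is that the coefficients of
$q_d$ have square-free denominators. This fails in higher dimension. Comparing
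coefficients in $bq_d=d!\,q_d$ shows that the coefficient of $t^{d-2}$ in $q_d$ is
\[
\frac{d(d-1)(d-2)(3d+1)}{24(d^2-d-1)},
\]
and for $d=37$ its reduced denominator is $11^3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Ath}
C.~A. Athanasiadis, \emph{Face numbers of uniform triangulations of simplicial
complexes}, arXiv:2003.13372.

\bibitem{BBCF}
M.~Bello-Hern\'andez, M.~Benito, \'O.~Ciaurri and E.~Fern\'andez, \emph{Asymptotics and
zero behaviour of geometric polynomials}, arXiv:2602.15718.

\bibitem{Br}
P.~Br\"and\'en, \emph{On linear transformations preserving the P\'olya frequency
property}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3697--3716.

\bibitem{BW}
F.~Brenti and V.~Welker, \emph{$f$-vectors of barycentric subdivisions}, Math. Z.
\textbf{259} (2008), 849--865.

\bibitem{CT}
M.~G. Crandall and L.~Tartar, \emph{Some relations between nonexpansive and order
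preserving mappings}, Proc. Amer. Math. Soc. \textbf{78} (1980), 385--390.

\bibitem{DPS}
E.~Delucchi, A.~Pixton and L.~Sabalka, \emph{Face vectors of subdivided simplicial
complexes}, Discrete Math. \textbf{312} (2012), 248--257; arXiv:1002.3201.

\bibitem{LM}
Y.~Liu and J.~Mao, \emph{Total positivity of transformation matrices for uniform
subdivisions}, arXiv:2607.01577.

\bibitem{Me}
P.~Melotti, \emph{Distribution of the roots of Eulerian polynomials}, arXiv:2507.15908.

\bibitem{SW}
N.~Salepci and J.-Y. Welschinger, \emph{Asymptotic measures and links in simplicial
complexes}, arXiv:1706.02215.

\bibitem{Si}
S.~Kh. Sirazhdinov, \emph{On the limit distribution of the roots of Euler polynomials},
Dokl. Akad. Nauk SSSR \textbf{239} (1978), 56--59.

\bibitem{So1}
S.~L. Sobolev, \emph{On extreme roots of Euler polynomials}, Dokl. Akad. Nauk SSSR
\textbf{242} (1978), 1016--1019.

\bibitem{So2}
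S.~L. Sobolev, \emph{On the asymptotics of the roots of the Euler polynomials}, Dokl.
Akad. Nauk SSSR \textbf{245} (1979), 304--308.

\end{thebibliography}

\end{document}
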